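\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Dens}{\operatorname{dens}}
\newcommand{\Dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\NU}{\mathsf{N}}

\begin{document}
\title[Nonlinear universality in uncountable density]{On nonlinear universality in uncountable density and universal Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existence of a metric space of density $\aleph_1$, or of density continuum, into which all Banach spaces of that density embed coarsely (or uniformly, or bi-Lipschitzly) is independent of ZFC. As a consequence, the cardinal assumption in Shkarin's theorem on universal Abelian topological groups cannot be removed. We also show that this assumption yields a universal metrizable group.
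\end{abstract}

\maketitle

\section{Introduction}

Every separable metric space embeds isometrically into $C[0,1]$ and, by a theorem of Aharoni \cite{Ah}, bi-Lipschitzly into $c_0$. For nonseparable spaces the obvious replacements fail. The space $C[0,\omega_1]$ has density $\aleph_1$, and it embeds uniformly neither into any $c_0(\varGamma)$, as shown by Pelant, Holick\'y and Kalenda \cite{PHK}, nor into $\ell_\infty$, as shown by Kalton \cite{Ka11}. One is led to ask whether \emph{some} space of a given uncountable density is universal for nonlinear embeddings.

Under the continuum hypothesis, $\ell_\infty/c_0$ is even isometrically universal in density $\aleph_1=\cc$. Without it, the known negative results concern rigid kinds of embeddings. Shelah and Usvyatsov \cite{SU} excluded isometrically universal Banach spaces in many cardinals. Brech and Koszmider \cite{BK,BK2} built models with no isomorphically universal Banach space of density $\cc$ or $\aleph_1$; see also D\v{z}amonja \cite{Dz}. Such results do not transfer to nonlinear maps. For example, $c_0(\cc)$ is not isomorphic to a subspace of $\ell_\infty$, but it embeds there bi-Lipschitzly \cite{AL}.

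The same difficulty appears for topological groups, where an embedding is only uniformly continuous. Uspenskij \cite{Us} found a universal group with a countable base. Shkarin \cite{Sh} found a universal Abelian group of weight $\kappa$ whenever $2^{<\kappa}=\kappa$, and Doucha \cite{Do} obtained universal groups with bi-invariant metrics under similar hypotheses. We refer to \cite{MP,vM} for more on this subject. As far as we know, it has remained open whether Shkarin's theorem needs any hypothesis on $\kappa$.

In this paper we show that both problems are undecidable in ZFC. The spaces which resist embedding are Lipschitz-free spaces over generic double covers of subgraphs of Kalton's interlaced graphs.

Section \ref{sec:term} fixes the notation. The results are stated in Section \ref{sec:main}, and Sections \ref{sec:aux} and \ref{sec:proofs} contain the proofs.

\section{Terminology}\label{sec:term}

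We write $\Dens(X)$ for the density character of a metric space $X$, and $B_E$ for the closed unit ball of a Banach space $E$. For a map $f:M\to X$ between metric spaces and $t>0$, put
\begin{align*}
\omega_f(t)&=\sup\{d(f(x),f(y)):d(x,y)\leq t\},\\
\rho_f(t)&=\inf\{d(f(x),f(y)):d(x,y)\geq t\}.
\end{align*}
The map $f$ is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\rho_f$ is positive and $\omega_f(t)\to 0$ as $t\to 0$. Bi-Lipschitz embeddings are both coarse and uniform. A metric space of density $\kappa$ is \emph{coarsely} (\emph{uniformly}) \emph{universal} if every metric space of density at most $\kappa$ embeds into it coarsely (uniformly).

The Lipschitz-free space over a pointed metric space $M$ is denoted by $\F(M)$. It is the closed linear span of the image of an isometric embedding $\delta:M\to\F(M)$ which sends the base point to $0$; see \cite{We}.

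Topological groups are assumed to be Hausdorff. A group is \emph{universal} in a class if it belongs to the class and contains every member as a topological subgroup. Banach spaces are regarded as topological groups under addition. Our reference for topological groups is \cite{AT}.

We identify an ordinal with the set of its predecessors. For a set $A$ of ordinals, $[A]^n$ is the set of strictly increasing $n$-tuples from $A$. As usual, $2^{<\kappa}=\sup_{\nu<\kappa}2^\nu$ and $\cc=2^{\aleph_0}$. A forcing notion is \emph{$\mu$-closed} if all decreasing sequences of length less than $\mu$ have lower bounds. The forcing $\Fn(\nu,2)$ of finite partial functions from $\nu$ to $2$ adds $\nu$ Cohen reals. For forcing and infinite combinatorics we follow \cite{Ku}.

\section{Objective and main results}\label{sec:main}

Our starting point is the following positive result. Part (i) is classical (compare \cite{EV,Kat}), and we recall its proof in Section \ref{sec:aux}. Part (ii) is due to Shkarin \cite{Sh}.

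\begin{theorem}\label{known}
Let $\kappa$ be an uncountable cardinal with $2^{<\kappa}=\kappa$.
\begin{enumerate}[(i)]
\item Some Banach space of density $\kappa$ contains an isometric copy of every metric space of density at most $\kappa$.
\item There is a universal group in the class of Abelian topological groups of weight at most $\kappa$.
\end{enumerate}
\end{theorem}

Coarse and uniform embeddings may change distances enormously, so it is conceivable that they make the assumption on $\kappa$ superfluous.
\smallskip

\begin{quote}\textbf{Question 1:} can one prove in ZFC that there is a coarsely or uniformly universal metric space of density $\aleph_1$, or of density $\cc$? Can one prove that there is a universal Abelian topological group of either of these weights?
\end{quote}
\smallskip

For infinite cardinals $\theta<\lambda$, let $\NU(\theta,\lambda)$ be the following statement.
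\smallskip

\begin{quote}
For every metric space $X$ with $\Dens(X)<\lambda$ there is a Banach space $E$ of density $\theta$ such that
\begin{enumerate}[(a)]
\item $\rho_f$ is bounded for every $f:E\to X$ with $\omega_f(1)<\infty$;
\item $\rho_f(1)=0$ for every uniformly continuous $f:B_E\to X$.
\end{enumerate}
\end{quote}
\smallskip

\noindent Thus $E$ does not embed coarsely into $X$, and not even $B_E$ embeds uniformly. Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $\mu$ be an infinite regular cardinal with $\mu^{<\mu}=\mu$, and let $\lambda>\mu^+$ be a cardinal. There is a $\mu$-closed forcing notion $\PP$ with the $\mu^+$-chain condition and of cardinality at most $\lambda^{<\mu}$ which forces $\NU(\mu^+,\lambda)$. Moreover, $\NU(\mu^+,\lambda)$ remains true after adding any number of Cohen reals to the extension.
\end{theorem}

The consequence for groups does not require the ambient group to be Abelian or metrizable.

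\begin{proposition}\label{groups}
Assume $\NU(\theta,\lambda)$. If $G$ is a topological group of weight less than $\lambda$, then some Banach space of density $\theta$ is not isomorphic to a topological subgroup of $G$.
\end{proposition}

\begin{proof}
Let $\mathcal{V}$ be a base at the identity $e$ of $G$ with $|\mathcal{V}|<\lambda$. For each $U\in\mathcal{V}$ choose a continuous left-invariant pseudometric $d_U\leq 1$ on $G$ such that $d_U(g,e)<1$ implies $g\in U$. Let $X$ be the disjoint union of the metric quotients of the spaces $(G,d_U)$, with distance $1$ between different summands. Then $\Dens(X)<\lambda$. Let $E$ be the Banach space that $\NU(\theta,\lambda)$ provides for $X$.

Suppose that $E$ is a topological subgroup of $G$. Choose $U\in\mathcal{V}$ such that $U\cap E$ lies in the open unit ball of $E$, and let $f$ be the natural map from $B_E$ to the summand of $X$ indexed by $U$. By left invariance, $f$ is uniformly continuous and $\rho_f(1)=1$. This contradicts (b).
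\end{proof}

On the positive side, Shkarin's assumption also suffices for metrizable groups, with no commutativity or bi-invariance. We have not found this in the literature.

\begin{theorem}\label{metrizable}
If $\kappa$ is uncountable and $2^{<\kappa}=\kappa$, then there is a universal group in the class of metrizable topological groups of weight at most $\kappa$.
\end{theorem}

Together these results determine, in suitable models, all the cardinals at which universal objects exist.

\begin{corollary}\label{spectrum}
Assume GCH, and let $\mu$ and $\lambda$ be infinite regular cardinals with $\lambda>\mu^+$. There is a generic extension with the same cardinals in which the following are equivalent for every uncountable cardinal $\kappa$:
\begin{enumerate}
\item $\kappa\leq\mu$ or $\kappa\geq\lambda$;
\item $2^{<\kappa}=\kappa$;
\item there is a coarsely universal metric space of density $\kappa$;
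\item there is a uniformly universal metric space of density $\kappa$;
\item there is a universal Abelian topological group of weight $\kappa$;
\item there is a universal metrizable topological group of weight $\kappa$.
\end{enumerate}
\end{corollary}

Finally, all parts of Question 1 have a negative answer.

\begin{corollary}\label{independence}
For $\kappa=\aleph_1$, and also for $\kappa=\cc$, each of the statements \emph{(3)--(6)} is independent of ZFC, provided that ZFC is consistent. So is the existence of a metric space of density $\kappa$ into which all Banach spaces of density $\kappa$ embed coarsely, uniformly, or bi-Lipschitzly.
\end{corollary}

In particular, it is consistent that some Banach space of density $\cc$ has neither a coarse nor a uniform embedding into $\ell_\infty/c_0$. We do not know whether (3), (4) or (5) can hold in some other model at a cardinal $\kappa$ with $2^{<\kappa}>\kappa$.

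Theorem \ref{main} follows a familiar scheme: one adds many generic structures and observes that any given target was defined without one of them. This is how universal graphs are destroyed by Cohen forcing (see the appendix of \cite{KS}), and a product with Cohen reals is used in \cite{BK} to reach density $\cc$. The obstacle here is the triangle inequality. Two conditions which share a point close to the points under consideration leave almost no freedom to choose a distance. We get around it by building the generic space over a graph in which the shared part can be kept far away.

\section{Auxiliary Results}\label{sec:aux}

Until Remark \ref{rem} we fix an infinite regular cardinal $\mu$ and write $\theta=\mu^+$. For $n\geq 1$, make $[\theta]^n$ into a graph by joining $v=(v_1,\dots,v_n)$ to $w=(w_1,\dots,w_n)$ when
\[v_1<w_1<v_2<w_2<\dots<v_n<w_n,\]
or when the same holds with $v$ and $w$ exchanged. This is a version of Kalton's interlaced graph \cite{Ka07,Ka11}. For a fixed ordinal $\gamma$, the number of coordinates smaller than $\gamma$ changes by at most one along an edge. Hence
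\begin{equation}\label{far}
\text{every path from $v$ to a tuple in $[v_1]^n$ has length at least $n$.}
\end{equation}

The first lemma is an iterated pressing down argument of the kind used in \cite{PHK} and \cite{Ka11}.

\begin{lemma}\label{press}
Let $\mathcal{A}$ be a family of subsets of $\theta$, each of cardinality less than $\mu$. Suppose that $\mathcal{A}$ is closed under initial segments and that, for each $\gamma<\theta$, at most $\mu$ members of $\mathcal{A}$ are contained in $\gamma$. Assign to each $v\in[\theta]^n$ a set $A_v\in\mathcal{A}$ and a colour $c(v)<\mu$. Then there are adjacent $v,w\in[\theta]^n$ with $v_1<w_1$ such that $c(v)=c(w)$ and
\[A_v\cap A_w=A_v\cap v_1=A_w\cap w_1.\]
\end{lemma}

\begin{proof}
Let $S$ be the stationary set of all ordinals below $\theta$ of cofinality $\mu$. By downward induction on $k<n$ we attach to each $u\in[\theta]^k$ a set $A_u\in\mathcal{A}$, a colour $c(u)$, and a stationary set $S_u\subseteq S$ lying above the coordinates of $u$, so that
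\begin{equation}\label{coherent}
A_{u^\frown\alpha}\cap\alpha=A_u\quad\text{and}\quad c(u^\frown\alpha)=c(u)\qquad(\alpha\in S_u).
\end{equation}
Suppose that the sets and colours are defined for tuples of length $k+1$, and fix $u\in[\theta]^k$. For $\alpha\in S$ above $u$, the set $A_{u^\frown\alpha}\cap\alpha$ has fewer than $\mu$ elements, so it is bounded in $\alpha$. By Fodor's lemma, a single $\gamma<\theta$ bounds these sets for stationarily many $\alpha$. For such $\alpha$ the pair $(A_{u^\frown\alpha}\cap\alpha,\,c(u^\frown\alpha))$ takes at most $\mu$ values. It is therefore constant on a stationary set $S_u$, and we call its value $(A_u,c(u))$.

Write $v|k=(v_1,\dots,v_k)$. Choose successively $v_1<w_1<\dots<v_n<w_n$ with $v_k\in S_{v|(k-1)}$ and $w_k\in S_{w|(k-1)}$. Since these sets are unbounded, we can arrange that $A_{v|k}\subseteq w_k$ for $k\leq n$ and that $A_{w|k}\subseteq v_{k+1}$ for $k<n$. Put $v_{n+1}=\theta$. By \eqref{coherent}, we have $c(v)=c(\emptyset)=c(w)$ and $A_v\cap v_1=A_\emptyset=A_w\cap w_1$. Also,
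\[A_v\setminus A_\emptyset\subseteq\bigcup_{k=1}^n[v_k,w_k)\qquad\text{and}\qquad A_w\setminus A_\emptyset\subseteq\bigcup_{k=1}^n[w_k,v_{k+1}).\]
These two unions are disjoint, so $A_v\cap A_w=A_\emptyset$.
\end{proof}

We now describe the forcing. If $p$ is a function from a set of edges of $[\theta]^n$ to $\{-1,1\}$, the \emph{sign} of a walk in $\Dom(p)$ is the product of the values of $p$ on its edges, counted with multiplicity. Let $\Sg_n$ consist of all such functions $p$ for which $|\Dom(p)|<\mu$ and
\begin{equation}\label{balanced}
\text{every closed walk in $\Dom(p)$ of length less than $n$ has sign $1$.}
\end{equation}
A condition is stronger than another if it extends it. Since a failure of \eqref{balanced} involves only finitely many edges, $\Sg_n$ is $\mu$-closed. Let $A(p)$ be the set of ordinals occurring in $\Dom(p)$. An order isomorphism $\pi:A\to A'$ between subsets of $\theta$ preserves adjacency of tuples. It therefore carries each $p\in\Sg_n$ with $A(p)\subseteq A$ to a condition $\pi p$.

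\begin{lemma}\label{amalgam}
Let $\pi:A\to A'$ be an order isomorphism between subsets of $\theta$ which is the identity on $A\cap A'$. Let $p\in\Sg_n$ satisfy $A(p)\subseteq A$, and put $p'=\pi p$.
\begin{enumerate}[(i)]
\item The union $p\cup p'$ belongs to $\Sg_n$.
\item Suppose that $v\in[A]^n$ and $w\in[A']^n$ are adjacent, with $v_1<w_1$ and $A\cap A'\subseteq v_1$. Then for \emph{both} $\varepsilon=1$ and $\varepsilon=-1$, the function
\[r^\varepsilon=p\cup p'\cup\{(\{v,w\},\varepsilon)\}\]
belongs to $\Sg_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An edge in both domains has all its coordinates in $A\cap A'$. It is fixed by $\pi$, so $p$ and $p'$ agree on it. Define $\sigma:[A]^n\cup[A']^n\to[A]^n$ to be the identity on $[A]^n$ and $\pi^{-1}$ on $[A']^n$. The two definitions agree on the intersection, which is $[A\cap A']^n$. The map $\sigma$ sends each edge in $\Dom(p\cup p')$ to an edge in $\Dom(p)$ with the same sign. Hence it sends a closed walk to a closed walk in $\Dom(p)$ of the same length and sign, and \eqref{balanced} follows.

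(ii) Neither $v_1$ nor $w_1$ lies in $A\cap A'$. So $v\notin[A']^n$ and $w\notin[A]^n$, and the edge $\{v,w\}$ is not in $\Dom(p\cup p')$. Thus $r^\varepsilon$ is a function.

Consider a closed walk in $\Dom(r^\varepsilon)$ of length less than $n$. If it avoids the edge $\{v,w\}$, its sign is $1$ by (i). Otherwise we may start it at $v$. By \eqref{far} it does not meet $[A\cap A']^n$, so each of its vertices lies in exactly one of $[A]^n$ and $[A']^n$. It can pass from one of these sets to the other only through the edge $\{v,w\}$. The walk therefore splits into an even number of crossings of this edge, some closed walks at $v$ in $\Dom(p)$, and some closed walks at $w$ in $\Dom(p')$. All these closed walks have length less than $n$, so the total sign is $1$.
\end{proof}

Given a cardinal $\lambda>\theta$, let $\PP$ be the product, with supports of cardinality less than $\mu$, of the family indexed by $\lambda\times\{1,2,\dots\}$ whose factor at $(\xi,n)$ is $\Sg_n$.

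\begin{lemma}\label{chain}
Assume that $\mu^{<\mu}=\mu$, and let $\nu$ be any cardinal. Then $\PP$ is $\mu$-closed, $|\PP|\leq\lambda^{<\mu}$, and $\PP\times\Fn(\nu,2)$ has the $\theta$-chain condition and preserves cofinalities.
\end{lemma}

\begin{proof}
The first two assertions are clear. Let $(p_\alpha,h_\alpha)$, $\alpha<\theta$, be conditions in $\PP\times\Fn(\nu,2)$. Let $A_\alpha$ be the union of the sets $A(p_\alpha(i))$ over the support of $p_\alpha$, so that $|A_\alpha|<\mu$. By the $\Delta$-system lemma, after passing to a subfamily of size $\theta$, we may assume that the $h_\alpha$ are pairwise compatible, that the supports of the $p_\alpha$ form a $\Delta$-system with root $J$, and that the $A_\alpha$ form a $\Delta$-system with root $R$.

Transport $R$ and $(p_\alpha(i))_{i\in J}$ by the order isomorphism of $A_\alpha$ onto its order type. There are at most $\mu^{<\mu}=\mu$ possibilities for the order type and the transported data, so two distinct indices $\alpha,\beta$ give the same result. The order isomorphism $A_\alpha\to A_\beta$ then fixes $R$ pointwise and carries $p_\alpha(i)$ to $p_\beta(i)$ for each $i\in J$. By Lemma \ref{amalgam}(i), $p_\alpha$ and $p_\beta$ are compatible.

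Being $\mu$-closed and having the $\mu^+$-chain condition, $\PP$ preserves cofinalities. So does $\Fn(\nu,2)$, which has the countable chain condition in the extension by $\PP$.
\end{proof}

Let $K\subseteq\Sg_n$ be a filter and put $s=\bigcup K$. We define a graph $M(K)$ on the vertex set $[\theta]^n\times\{-1,1\}$ by joining
\[(v,\varepsilon)\quad\text{to}\quad(w,\varepsilon\, s(\{v,w\}))\qquad\text{for }\{v,w\}\in\Dom(s),\ \varepsilon=\pm1.\]
We give $M(K)$ the graph distance truncated at $n$, so that vertices in different components are at distance $n$. A path from $(v,1)$ to $(v,-1)$ projects to a closed walk of sign $-1$, and its finitely many edges lie in the domain of a single member of $K$. By \eqref{balanced},
\begin{equation}\label{antipodal}
d((v,1),(v,-1))=n\qquad(v\in[\theta]^n).
\end{equation}
The next proposition is the heart of the proof. It says that a space which was defined before $K$ cannot keep all these pairs apart.

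\begin{proposition}\label{collapse}
Let $V\subseteq W$ be transitive models of ZFC with the same ordinals and cofinalities, and suppose that $\mu^{<\mu}=\mu$ holds in $V$. Let $\Sg_n$ be computed in $V$, and let $K$ be $\Sg_n$-generic over $W$. Let $(D,d)\in W$ be a pseudometric space, and let $t>0$ be rational. If $g:M(K)\to D$ belongs to $W[K]$ and $d(g(x),g(y))\leq t$ for all adjacent $x,y$, then
\[d(g(v,1),g(v,-1))\leq 2t\quad\text{for some }v\in[\theta]^n.\]
\end{proposition}

\begin{proof}
Suppose not. Take a name $\dot g$ for $g$ and a condition $q\in K$ which forces that $\dot g$ satisfies the hypothesis and violates the conclusion. We work in $W$. For each $v\in[\theta]^n$ choose a condition $p_v$ extending $q$ and points $a_v^{1},a_v^{-1}\in D$ such that $p_v$ forces $\dot g(v,\varepsilon)=a_v^\varepsilon$ for $\varepsilon=\pm1$. Since $d\in W$, we have
\begin{equation}\label{apart}
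d(a_v^{1},a_v^{-1})>2t\qquad(v\in[\theta]^n).
\end{equation}

Let $\mathcal{A}$ be the family of all subsets of $\theta$ which belong to $V$ and have cardinality less than $\mu$. It satisfies the hypotheses of Lemma \ref{press} in $W$, because $\mu^{<\mu}=\mu$ in $V$. Put $A_v=A(p_v)\cup\{v_1,\dots,v_n\}\in\mathcal{A}$. Colour $v$ by the order type of $A_v$, together with the copy of $p_v$ under the order isomorphism of $A_v$ onto that order type. These objects lie in $V$, and there are at most $\mu$ of them.

Take the adjacent tuples $v,w$ given by Lemma \ref{press}. As they have the same colour, there is an order isomorphism $\pi:A_v\to A_w$, and $\pi p_v=p_w$. The set $A_v\cap A_w$ is an initial segment of both $A_v$ and $A_w$, so $\pi$ is the identity on it. It is also contained in $v_1$. By Lemma \ref{amalgam}(ii), applied in $V$, both functions
\[r^\varepsilon=p_v\cup p_w\cup\{(\{v,w\},\varepsilon)\},\qquad\varepsilon=\pm1,\]
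are conditions. The condition $r^\varepsilon$ extends $q$. It forces that $(v,1)$ is adjacent to $(w,\varepsilon)$ and that $\dot g$ sends these vertices to $a_v^1$ and $a_w^\varepsilon$. Hence it forces $d(a_v^1,a_w^\varepsilon)\leq t$. This inequality concerns only objects of $W$, so it is true. We have obtained it for both values of $\varepsilon$, whence $d(a_w^1,a_w^{-1})\leq 2t$, contrary to \eqref{apart}.
\end{proof}

\begin{remark}\label{rem}
Proposition \ref{collapse} places no restriction on the size of $D$. The density of the target will matter only when we look for a generic filter that was not used to define it.
\end{remark}

The positive results rest on a standard fact from model theory.

\begin{lemma}\label{special}
Let $T$ be a universal theory in a countable language. Suppose that $T$ has an infinite model and that any two models of $T$ embed into a third. If $\kappa$ is uncountable and $2^{<\kappa}=\kappa$, then $T$ has a model of cardinality $\kappa$ into which all models of $T$ of cardinality at most $\kappa$ embed.
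\end{lemma}

\begin{proof}
By joint embedding and compactness, there is an infinite model $A$ of $T$ which satisfies every existential sentence consistent with $T$. By compactness and the L\"owenheim--Skolem theorem, every model of $T$ of cardinality at most $\kappa$ embeds into a structure of cardinality at most $\kappa$ which is elementarily equivalent to $A$. Since $2^{<\kappa}=\kappa$, the complete theory of $A$ has a special model of cardinality $\kappa$, and all its models of cardinality at most $\kappa$ embed elementarily into that one \cite[Section 5.1]{CK}.
\end{proof}

This gives Theorem \ref{known}(i). Apply the lemma to nontrivial Boolean algebras, and let $L$ be the Stone space of the resulting algebra. Every compact space of weight at most $\kappa$ is a continuous image of a zero-dimensional one of weight at most $\kappa$, hence of $L$. Applying this to dual balls, we see that $C(L)$ contains isometrically every Banach space of density at most $\kappa$. In particular it contains $\F(M)$, and so $M$, whenever $\Dens(M)\leq\kappa$.

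\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be the ground model, let $\theta=\mu^+$, and let $\PP$ be the product defined before Lemma \ref{chain}. Fix a cardinal $\nu$, possibly $0$, and let $G\times H$ be $\PP\times\Fn(\nu,2)$-generic over $V$. In view of Lemma \ref{chain}, it remains to prove $\NU(\theta,\lambda)$ in $V[G\times H]$.

In that model, let $X$ be a metric space of density less than $\lambda$. Choose a cardinal $\kappa$ with $\mu\leq\kappa<\lambda$ and a family $(a_i)_{i<\kappa}$ which is dense in $X$. The pseudometric $d'(i,j)=d(a_i,a_j)$ on $\kappa$ is determined by the set
\[R=\{(i,j,t)\in\kappa\times\kappa\times\mathbb{Q}:d'(i,j)\leq t\}.\]
By the $\theta$-chain condition, $R$ has a name involving at most $\kappa$ conditions. Their supports have at most $\kappa$ elements altogether. Hence there is $\xi<\lambda$ such that none of these supports contains a coordinate of the form $(\xi,n)$.

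For $n\geq1$, let $K_n\subseteq\Sg_n$ be the component of $G$ at $(\xi,n)$. Let $W_n$ be the extension of $V$ by $H$ and by the restriction of $G$ to all the other coordinates. Then $R\in W_n$, so $(\kappa,d')\in W_n$. By the product lemma, $K_n$ is $\Sg_n$-generic over $W_n$ and $W_n[K_n]=V[G\times H]$. The models $V$ and $W_n$ have the same cofinalities by Lemma \ref{chain}. Put $M_n=M(K_n)$.

We claim that, for every $r>0$ and every map $h:M_n\to X$ with $\omega_h(1)\leq r$, there is $v\in[\theta]^n$ such that
\begin{equation}\label{claim}
d(h(v,1),h(v,-1))\leq 3r.
\end{equation}
Indeed, choose $g:M_n\to\kappa$ with $d(h(x),a_{g(x)})\leq r/10$ for all $x$, and a rational $t$ with $6r/5\leq t\leq 7r/5$. Then $d'(g(x),g(y))\leq t$ for adjacent $x,y$. Proposition \ref{collapse} yields $v$ with $d'(g(v,1),g(v,-1))\leq 2t$. The left-hand side of \eqref{claim} is then at most $2t+r/5\leq3r$.

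Choose a base point in each $M_n$ and set
\[E=\Big(\bigoplus_{n\geq1}\F(M_n)\Big)_{\ell_1}.\]
Each $M_n$ is $1$-separated and has cardinality $\theta$, so $\Dens(E)=\theta$. Let $\delta_n:M_n\to E$ be the canonical isometric embedding. Since $M_n$ has diameter $n$, the map $\delta_n/n$ takes its values in $B_E$.

Let $f:E\to X$ satisfy $\omega_f(1)<\infty$, and put $r=\omega_f(1)+1$. Applying \eqref{claim} to $h=f\circ\delta_n$ and using \eqref{antipodal}, we get $\rho_f(n)\leq3r$ for every $n$. As $\rho_f$ is nondecreasing, (a) holds.

Now let $f:B_E\to X$ be uniformly continuous. For large $n$ the number $r_n=\omega_f(1/n)+1/n$ is finite, and $r_n\to0$. Applying \eqref{claim} to $h=f\circ(\delta_n/n)$ and using \eqref{antipodal}, we get $\rho_f(1)\leq3r_n$. Thus $\rho_f(1)=0$, which is (b).
\end{proof}

\begin{remark}
Each $M_n$ is bounded and uniformly discrete, so $\F(M_n)$ is isomorphic to $\ell_1(\theta)$. The space $E$ is therefore an $\ell_1$-sum of countably many renormings of $\ell_1(\theta)$. In particular, it has the Schur and Radon--Nikod\'ym properties.
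\end{remark}

\begin{proof}[Proof of Theorem \ref{metrizable}]
Add to the language of groups unary predicates $U_n$ and $C_{m,n}$, for integers $m\geq n\geq0$. Let $T$ consist of the group axioms and the universal closures of
\begin{gather*}
U_n(e),\qquad C_{m,n}(e),\qquad U_n(x)\rightarrow U_n(x^{-1}),\\
U_{n+1}(x)\wedge U_{n+1}(y)\rightarrow U_n(xy),\qquad C_{m,n}(g)\wedge U_m(x)\rightarrow U_n(gxg^{-1}).
\end{gather*}
The direct product of two models of $T$ is a model of $T$. Both factors embed into it, because $e$ satisfies all the predicates. Let $N$ be the model given by Lemma \ref{special}, and write $U_n^N$ for the interpretation of $U_n$. These sets decrease with $n$.

Let $N_0$ be the set of all $g\in N$ such that for each $n$ there is $m$ with
\[gU_m^Ng^{-1}\cup g^{-1}U_m^Ng\subseteq U_n^N.\]
This is a subgroup of $N$. The sets $U_n^N\cap N_0$ form a base at the identity of a possibly non-Hausdorff group topology on $N_0$, and their intersection $Z$ is a closed normal subgroup. The quotient $N_0/Z$ is Hausdorff and first countable, hence metrizable, and it has at most $\kappa$ elements. Its Ra\u{\i}kov completion $G$ is a metrizable group of weight at most $\kappa$.

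Let $H$ be any metrizable group of weight at most $\kappa$, and let $H_0$ be a dense subgroup of cardinality at most $\kappa$. Choose a base $(O_n)$ of symmetric neighbourhoods of the identity in $H_0$ with $O_{n+1}^2\subseteq O_n$. Interpret $U_n$ as $O_n$, and $C_{m,n}$ as $\{g\in H_0:gO_mg^{-1}\subseteq O_n\}$. This makes $H_0$ a model of $T$, so there is an embedding of structures $j:H_0\to N$.

Given $g\in H_0$ and $n$, both $g$ and $g^{-1}$ satisfy $C_{m,n}$ for all large $m$. The same is then true of $j(g)$ and $j(g)^{-1}$ in $N$, and the last axiom shows that $j(g)\in N_0$. Since $j^{-1}(U_n^N)=O_n$ and $Z\subseteq U_{n+1}^N$, we have
\[O_{n+1}\subseteq j^{-1}\big((U_{n+1}^N\cap N_0)Z\big)\subseteq O_n.\]
Therefore $j$ induces a topological group embedding of $H_0$ into $N_0/Z$. This extends to an embedding of the Ra\u{\i}kov completion of $H_0$, which contains $H$, into $G$.
\end{proof}

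\begin{proof}[Proof of Corollary \ref{spectrum}]
Under GCH we have $\mu^{<\mu}=\mu$ and $\lambda^{\mu}=\lambda$. Force with the notion $\PP$ of Theorem \ref{main}, which preserves cardinals.

If $\tau<\mu$ is infinite, then $\PP$ adds no subsets of $\tau$, so $2^\tau=\tau^+$ in the extension. For an arbitrary infinite $\tau$, counting nice names shows that $2^\tau$ in the extension is at most $\lambda^{\mu\cdot\tau}$ as computed in the ground model. The latter is $\max(\lambda,\tau^+)$. Hence (1) implies (2).

By Theorems \ref{known} and \ref{metrizable}, (2) implies each of (3)--(6). If (1) fails, then $\mu^+\leq\kappa<\lambda$. In that case $\NU(\mu^+,\lambda)$ refutes (3) and (4). By Proposition \ref{groups} it also refutes (5) and (6), since a Banach space of density $\mu^+$ is a metrizable Abelian group of weight $\mu^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{independence}]
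Under the continuum hypothesis, $\aleph_1=\cc$ satisfies $2^{<\cc}=\cc$. All the statements then hold by Theorems \ref{known} and \ref{metrizable}.

For the negative direction, start from a model of GCH. Theorem \ref{main} with $\mu=\aleph_0$ and $\lambda=\aleph_2$ gives a model of $\NU(\aleph_1,\aleph_2)$. By Proposition \ref{groups} and the definition of $\NU$, all the statements fail there for $\kappa=\aleph_1$.

Next apply Theorem \ref{main} with $\mu=\aleph_1$ and $\lambda=\aleph_3$, and then add $\aleph_2$ Cohen reals. The first step adds no countable sequences of ordinals and preserves cardinals, so $\aleph_2^{\aleph_0}=\aleph_2$ still holds after it. The final model therefore satisfies $\cc=\aleph_2$ together with $\NU(\aleph_2,\aleph_3)$. For the same reasons as before, all the statements fail there for $\kappa=\cc$.
\end{proof}

\end{document}
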